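# Exact Conformal Models of Magnetohydrodynamic Turbulence with Finite Conductivity

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Coceal and Thomas derived conditions under which a non-unitary minimal model describes perpendicular flow magnetohydrodynamic (MHD) turbulence with finite conductivity, and found only approximate solutions. We show that the $(1291,11634)$ model solves these conditions exactly, and remains exact at infinite conductivity. We then determine all the limiting spectra of exact solutions. They are precisely $E_{\rm kin}\sim k^{\kappa}$, $E_{\rm mag}\sim k^{\kappa+2}$ with $-5\le\kappa\le-3$. Each is approached both by solutions which survive the ideal limit and by solutions which do not. The same interval is the set of limiting kinetic exponents for ideal perpendicular flow with constant enstrophy flux, and for Polyakov's original problem.

## 1 Introduction

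In Polyakov's approach to two-dimensional turbulence [1], the stream function is a primary field of a non-unitary conformal field theory. The steady Hopf equations and the constancy of enstrophy flux then become arithmetic conditions on conformal dimensions, and many minimal models satisfy them [2–5]. Lowe [2] obtained an infinite sequence of solutions from a Pell equation, with spectral exponents converging to a single value near $-3.89$. Falkovich and Hanany [4] listed models approaching the Kraichnan value $-3$. A numerical survey by Câteau, Matsuo and Umeki [5] found exponents spread between $-5$ and $-3$.

Magnetic fields, first included by Ferretti and Yang [6], bring further conditions which might narrow this choice. Coceal and Thomas [7] studied perpendicular flow, where the conditions are particularly strong. Among the $(p,q)$ models with $q<500$ they found one ideal solution with constant enstrophy flux, namely $(21,166)$. At finite conductivity $\sigma$ they found no exact solution. They asked whether such solutions, if they exist, stay exact as $\sigma\to\infty$, and if not, whether they stay approximately so. Later work treated ideal dyonic plasmas [8] and logarithmic theories at the Kraichnan exponent [9]. We know of no exact minimal model solution with finite $\sigma$ in the literature.

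In this paper we prove the following, where $\kappa$ is the exponent of the kinetic energy spectrum.

**(a)** The $(1291,11634)$ model is an exact solution for both finite and infinite $\sigma$.

**(b)** Every number in $[-5,-3]$ is the limit of $\kappa$ along a sequence of models, with $q\to\infty$, which are exact for both finite and infinite $\sigma$. It is also the limit along a sequence which is exact for finite $\sigma$ but misses the ideal $B$-flux condition by $6/(pq)$.

**(c)** There are no other limits. For every $\varepsilon>0$, all but finitely many minimal model solutions of Polyakov's conditions have $-5-\varepsilon<\kappa<-3$.

To prove (b) we alternate between two families of Pell equations. This is a known way of producing integral points on surfaces [10,11]. It supplies fields of the right dimensions, but does not by itself ensure that they occur in the right operator product expansions (OPEs). The new step is to follow the Kac labels through the construction. They evolve by a skew product over a translation of an elliptic curve, and its orbits turn out to be dense.

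Section 2 recalls the constraints, reduces them to one equation, and proves (a) and (c). Section 3 constructs the infinite families in (b). Section 4 returns to the questions of [7].

## 2 Minimal model solutions with finite conductivity

In perpendicular flow the fluid moves in a plane, with stream function $\psi$ and vorticity $\omega$, and the magnetic field $B$ is normal to that plane. The inviscid equations of [7] can be written as

$$\dot B+\epsilon_{\alpha\beta}\partial_\beta\psi\,\partial_\alpha B=\frac{c^2}{4\pi\sigma}\partial^2B,\qquad \dot W+\epsilon_{\alpha\beta}\partial_\beta\psi\,\partial_\alpha\omega=0,\tag{1}$$

where $W=\omega+\rho_cB/(c\rho_m)$, and $\rho_c,\rho_m$ are the charge and mass densities.

Let $\psi$ and $B$ be primary fields. Let $\phi$ and $\chi$ be the fields of lowest dimension in $\psi\times\psi$ and $\psi\times B$ respectively. We take the following constraints from [7] as the definition of the problem. The Hopf conditions are

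$$\Delta_\phi>2\Delta_\psi,\qquad \Delta_\chi>\Delta_\psi+\Delta_B-1.\tag{2}$$

For finite $\sigma$, constant $W$-flux requires

$$\Delta_\psi+\Delta_\phi=-3,\tag{3}$$

$$\Delta_B+\Delta_\phi=-2.\tag{4}$$

For infinite $\sigma$, constant enstrophy flux and constant $B$-flux require (3) together with

$$\Delta_B+\Delta_\chi=-2.\tag{5}$$

A *finite conductivity solution* satisfies (2), (3) and (4). It is also an *ideal solution*, meaning that it satisfies (2), (3) and (5), exactly when $\chi=\phi$. Both kinds are *Polyakov solutions*, meaning that they satisfy (3) and the first inequality in (2). Given (3), that inequality is equivalent to $\Delta_\psi<-1$.

Recall [12] that for coprime $2\le p<q$ the $(p,q)$ model has primary fields $\psi_{r,s}=\psi_{p-r,q-s}$, with $0<r<p$ and $0<s<q$. Their dimensions are

$$\Delta=\frac{n^2-(q-p)^2}{4pq},\qquad n=|qr-ps|.\tag{6}$$

The positive integer $n$ determines the field. The product $\psi_{r_1,s_1}\times\psi_{r_2,s_2}$ consists of the $\psi_{r,s}$ with

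$$\begin{aligned}|r_1-r_2|+1&\le r\le\min(r_1+r_2,\;2p-r_1-r_2)-1,\\ |s_1-s_2|+1&\le s\le\min(s_1+s_2,\;2q-s_1-s_2)-1,\end{aligned}\tag{7}$$

both labels running in steps of 2.

**Reduction to one equation**

By (6), condition (3) reads

$$n_\psi^2+n_\phi^2=2(q^2-8pq+p^2).\tag{8}$$

Given (3), condition (4) says that $\Delta_B=\Delta_\psi+1$, or $n_B^2-n_\psi^2=4pq$. Hence $n_B=a+b$ and $n_\psi=|a-b|$, where $a,b$ are positive integers with $ab=pq$. Put $u=\gcd(a,p)$ and $y=\gcd(a,q)$. Since $p$ and $q$ are coprime we have $a=uy$, and so

$$p=ux,\qquad q=vy,\qquad n_\psi=|uy-vx|,\qquad n_B=|uy+vx|\tag{9}$$

for integers $x,v$. Equation (8) becomes

$$n_\phi^2=F(u,v,x,y)\equiv Ay^2-14uv\,xy+Cx^2,\qquad A=2v^2-u^2,\quad C=2u^2-v^2.\tag{10}$$

Conversely, (9) and (10) imply (3) and (4). Note that $F$ is symmetric under the exchange $(u,v)\leftrightarrow(x,y)$.

The second inequality in (2) now reads $\Delta_\chi>2\Delta_\psi$. It follows from the first whenever $\Delta_\chi\ge\Delta_\phi$.

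**An exact solution**

Take $(u,v,x,y)=(1,6,1291,1939)$. Then

$$F=71\cdot1939^2-84\cdot1291\cdot1939-34\cdot1291^2=121.$$

Here $(p,q)=(1291,11634)$, and these are coprime because $q=9p+15$. The fields are given in Table 1.

| Field | $(r,s)$ | $qr-ps$ | $\Delta$ |
|---|---|---|---|
| $\psi$ | $(215,1933)$ | $5807$ | $-436050/357607\approx-1.219$ |
| $B$ | $(215,1945)$ | $-9685$ | $-78443/357607\approx-0.219$ |
| $\phi=\chi$ | $(345,3109)$ | $11$ | $-636771/357607\approx-1.781$ |

*Table 1: Field identifications in the $(1291,11634)$ model.*

These dimensions satisfy (2)–(5). It remains to check that $\psi_{345,3109}$ is the lowest field in both OPEs.

By (7), both products consist of fields with $r,s$ odd and $r\le429$. The range of $s$ is $1\le s\le3865$ in $\psi\times\psi$ and $13\le s\le3877$ in $\psi\times B$. So both contain $\psi_{345,3109}$, and every field in either product has odd $n$.

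Since $q\equiv15$ and $15\cdot86\equiv-1\pmod p$, a field with a given $n$ has $r\equiv\pm86n\pmod p$. For $n=1,3,5,7,9$ this leaves two possibilities. Either $r=86n$, which is even, or $r=1291-86n\ge517$. Neither occurs in the products. Thus $n=11$ is the minimum in both, which proves (a).

**Energy spectra**

The spectra are $E_{\rm kin}\sim k^{\kappa}$ with $\kappa=1+4\Delta_\psi$, and $E_{\rm mag}\sim k^{-1+4\Delta_B}$ [7]. In a finite conductivity solution $\Delta_B=\Delta_\psi+1$, so the magnetic exponent is $\kappa+2$. The model of Table 1 has $\kappa\approx-3.877$.

We now prove (c). Every Polyakov solution has $\Delta_\psi<-1$, that is, $\kappa<-3$. Write $t=q/p$. Equations (6) and (8) give

$$t^2-8t+1>0,\qquad t(\kappa+5)=t^2-8t+1-(n_\phi/p)^2.\tag{11}$$

In particular $t>4+\sqrt{15}$. Suppose that there are infinitely many solutions with $\kappa\le-5-\varepsilon$. They satisfy

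$$(n_\phi/p)^2\ge t^2-8t+1+\varepsilon t.\tag{12}$$

Write $\psi=\psi_{r,s}$ with $r\le p/2$.

First, $t$ is bounded. The inequality $\Delta_\psi<-1$ gives $n_\psi<q-3p$. Applied to the two labellings of $\psi$, this forces $s\ge4$ and $q-s\ge4$. So $\psi\times\psi$ contains $\psi_{1,7}$, and $n_\phi/p\le t-7$. With (12) this gives $t\le8$.

Next, $r\to\infty$, as in an observation of Lowe [2]. We have $|s-tr|=n_\psi/p<t$. So if $r$ is bounded, then $s$ is bounded, and by (7) so are the labels $(r',s')$ of $\phi$. For fixed labels, (8) is the equation

$$(tr-s)^2+(tr'-s')^2=2(t^2-8t+1).$$

This is never an identity in $t$, since that would need $r=r'=s=s'=1$ and also $s+s'=8$. It therefore has at most two roots, and each root determines $(p,q)$. So only finitely many of our solutions have $r$ below a given bound.

Both $s$ and $q-s$ exceed $t(r-1)$. Hence every fixed pair of positive odd labels eventually occurs in $\psi\times\psi$. Passing to a subsequence with $t\to t_*$, we obtain

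$$\limsup\, n_\phi/p\ \le\ \inf_{r',s'\ {\rm odd,\ positive}}|t_*r'-s'|.$$

If $t_*$ is irrational the infimum is zero, which contradicts (12).

Suppose instead that $t_*=i/j$ in lowest terms. There are positive odd $r',s'$ with $|ir'-js'|\le1$. Indeed, if $i,j$ are both odd we take $(r',s')=(j,i)$. Otherwise the solutions of $ir'-js'=1$ differ by multiples of $(j,i)$, and every second one has both entries odd. The integer $i^2-8ij+j^2$ is non-negative by (11), and it is non-zero because 15 is not a square. Therefore

$$\limsup\,(n_\phi/p)^2\le 1/j^2\le t_*^2-8t_*+1.$$

This again contradicts (12), and (c) is proved.

## 3 Infinite families of exact solutions

We look for solutions with $n_\phi=1$. Such a field has the lowest dimension in the model, so it is automatically minimal in any OPE in which it occurs.

Call a quadruple $(u,v,x,y)$ of non-zero integers *admissible* if $F=1$ and the numbers $p=ux$, $q=vy$ are coprime. Either sign is allowed for the moment. Note that $F=1$ forces $\gcd(u,v)=\gcd(x,y)=1$. Put

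$$m_\pm=uy\pm vx.$$

Since $F\equiv m_\pm\pmod2$, the numbers $m_\pm$ are odd. Hence $pq=(uy)(vx)$ is even, and exactly one of $p,q$ is even.

**Fusion rules for large models**

For odd $m$, the equation $qr-ps=m$ has a solution with $r$ and $s$ both odd, unique up to multiples of $(2p,2q)$. We use it to define

$$\theta(m)=r/p\ \in\ \mathbb R/2\mathbb Z.$$

Then $\theta(m)=m\,\theta(1)$. Let $\|\theta\|\in[0,1]$ denote the distance from $\theta$ to $2\mathbb Z$.

Consider a sequence of admissible quadruples with $0<p<q$, $q\to\infty$ and $q/p$ bounded. Let $m_1,m_2,m_3$ be odd integers of size $O(q)$ such that $\|\theta(m_i)\|\to\theta_i\in(0,1)$.

After changing the sign of $m_i$ if necessary, we may choose the odd solution with $r_i/p=\|\theta(m_i)\|$. Then $s_i/q=r_i/p-m_i/(pq)$ also tends to $\theta_i$. So $(r_i,s_i)$ eventually lies in the Kac table, and labels a field with $n=|m_i|$. The other labelling of that field has an even entry.

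By (7), a product of fields with odd labels consists of fields with odd labels, and hence with odd $n$. Dividing (7) by $p$ and $q$, we see that the third field eventually occurs in the product of the first two if

$$|\theta_1-\theta_2|<\theta_3<\min(\theta_1+\theta_2,\;2-\theta_1-\theta_2).\tag{13}$$

It is eventually absent if $\theta_3$ lies outside the closure of this interval.

**Pell moves**

Put $X=u/v$ and $Y=x/y$. Then $F=q^2f(X,Y)$, where

$$f(X,Y)=2X^2Y^2-X^2-Y^2-14XY+2.$$

Fix an admissible quadruple. As a quadratic form in $(x,y)$, $F$ has discriminant $4D$, where

$$D=49u^2v^2-AC=2(u^4+22u^2v^2+v^4).$$

This is positive and is not a square. If $u,v$ have opposite parity then $D\equiv2\pmod4$. If both are odd then $D/16=(u^2-v^2)^2/8+3u^2v^2\equiv3\pmod8$.

So there are positive integers $h,l$ with $h^2-Dl^2=1$. The matrix

$$U=\begin{pmatrix}h+7uvl&-Al\\ Cl&h-7uvl\end{pmatrix}$$

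acts on $(x,y)$, has determinant 1 and preserves $F$. Its eigenvalues are $h\pm l\sqrt D$, and its eigenvectors are the two null directions of $F$.

Some positive power of $U$ is the identity modulo $2uv$. Applying its positive or negative powers to $(x,y)$, we obtain solutions of $F(u,v,x',y')=1$ with

$$(x',y')\equiv(x,y)\pmod{2uv},\qquad |x'|,|y'|\to\infty.$$

The ratio $x'/y'$ can be made to tend to either root of $f(u/v,\,\cdot\,)=0$. These roots are finite and non-zero, because $AC\ne0$. We call the passage from $(x,y)$ to $(x',y')$ a *move*.

We claim that a move preserves admissibility, and that, with primes denoting the new quantities,

$$\theta'(1)=\theta(1)+\frac{A}{uv}\Big(\frac{y'}{x'}-\frac yx\Big),\tag{14}$$

$$\theta'(m'_\pm)=\theta(m_\pm)+\frac1{vx'}-\frac1{vx}.\tag{15}$$

To prove (14), let $(r,s)$ be an odd solution of $qr-ps=1$. Replacing the right-hand side by $F$ gives

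$$y(vr-Ay)=x(us-14uvy+Cx).$$

Since $\gcd(x,y)=1$, there is an integer $j$ with

$$r=\frac{Ay+jx}{v},\qquad s=\frac{(j+14uv)y-Cx}{u}.$$

Define $r',s'$ by the same formulae, with the same $j$ and with $(x',y')$ in place of $(x,y)$. The congruence modulo $2uv$ shows that they are odd integers. Substitution gives $q'r'-p's'=F(u,v,x',y')=1$, so $p'$ and $q'$ are coprime. Finally $r/p=(Ay/x+j)/(uv)$, and likewise for $r'/p'$. This gives (14).

To prove (15), let $(r,s)$ be an odd solution of $qr-ps=m_\pm$. Then $y(vr-u)=x(us\pm v)$, so

$$r=\frac{u+jx}{v},\qquad s=\frac{jy\mp v}{u}$$

for some integer $j$. The same formulae with $(x',y')$ give an odd solution of $q'r'-p's'=m'_\pm$. Now $r/p=j/(uv)+1/(vx)$, which gives (15).

The exchange $(u,v)\leftrightarrow(x,y)$ fixes $p$, $q$ and $m_+$, and reverses the sign of $m_-$. It therefore preserves admissibility, $\theta(1)$ and $\|\theta(m_\pm)\|$. We shall alternate exchanges with moves. By (15), the positions of $\psi$ and $B$ in the Kac table will then hardly change, while by (14) the position of the lowest field will move.

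**The curve at infinity**

Large admissible quadruples lie close to the curve $\mathcal C\subset\mathbb P^1\times\mathbb P^1$ defined by $f=0$. As a quadratic in $X$,

$$f=(2Y^2-1)X^2-14YX+2-Y^2$$

has discriminant $4d(Y)$, where $d(Y)=2(Y^4+22Y^2+1)$. This quartic has four distinct roots, none of them real. So $\mathcal C$ is a smooth curve of genus one.

The rational function $Z=\big((2Y^2-1)X-7Y\big)/(1+Y^2)$ satisfies $Z^2=d(Y)/(1+Y^2)^2$, so it is finite and non-zero at all real points. Its sign separates $\mathcal C(\mathbb R)$ into two circles, each of which covers the real projective $Y$-line once. The involution $N(X,Y)=(-X,-Y)$ reverses the sign of $Z$, and so exchanges the two circles.

For $(X,Y)\in\mathcal C$ let $X'$ be the other root of $f(\,\cdot\,,Y)=0$, and define

$$T(X,Y)=(Y,X'),\qquad g(X,Y)=\Big(\frac2Y-Y\Big)\Big(\frac1{X'}-\frac1X\Big).\tag{16}$$

The map $T$ is of the type studied in [13]. It is the product of the involutions $(X,Y)\mapsto(X',Y)$ and $(X,Y)\mapsto(Y,X)$. Both have fixed points over $\mathbb C$, so both are reflections in the group law of $\mathcal C$. Hence $T$ is a translation.

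Let $J(X,Y)=(1/X,1/Y)$, which also preserves $\mathcal C$. The fixed points of $N$, $J$ and $NJ$ have both coordinates in $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm i\}$ respectively, and none of them lies on $\mathcal C$. So these three maps are translations of order two.

We need two further facts.

*The translation $T$ has infinite order.* Take $O=(0,\sqrt2)$ as origin. From $X+X'=14Y/(2Y^2-1)$ we find

$$T(O)=\Big(\sqrt2,\ \frac{14\sqrt2}{3}\Big),\qquad NT^2(O)=\Big(-\frac{14\sqrt2}{3},\ \frac{187\sqrt2}{775}\Big).$$

These points are defined over $\mathbb Q_7$, since $3^2\equiv2\pmod7$. The curve has good reduction at 7, because $d$ has the four distinct roots $\pm2,\pm3$ modulo 7. As $187\equiv775\pmod 7$, the point $NT^2(O)\neq O$ reduces to $O$.

For an elliptic curve over $\mathbb Q_\ell$ with $\ell$ odd, the kernel of reduction is torsion-free [14, IV.6.1 and VII.2.2]. So $NT^2$ has infinite order, and hence so does $T$.

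*The poles of $g$ lie on different orbits of $T$.* Solving the quadratic for $1/X$ gives

$$g^2=4d(Y)/Y^2=8\,(Y^2+22+Y^{-2}).$$

The set of poles of $g$ is therefore

$$P=\{(\pm\sqrt2,0),\ (\pm1/\sqrt2,\infty)\}.$$

It is a single orbit of the group $\{1,N,J,NJ\}$. If $T^k$ maps a point of $P$ into $P$, then $T^k$ belongs to this group. So $T^{2k}=1$, and $k=0$.

**Density of the orbits**

Let $z\in\mathcal C(\mathbb R)$ have a forward orbit which avoids $P$, and let $G$ be the closure of that orbit. Since $T$ has infinite order, $G$ is a coset of an infinite closed subgroup of $\mathcal C(\mathbb R)$. So $G$ consists of one or both circles, and every $T$-orbit in $G$ is dense in $G$. In particular $G$ contains a pole $z_*$.

*For any $\theta$, the forward orbit of $(z,\theta)$ under*

$$\widehat T(z,\theta)=\big(Tz,\ \theta+g(z)\big)\tag{17}$$

*is dense in $G\times\mathbb R/2\mathbb Z$.*

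The proof adapts the standard stabiliser argument for circle extensions [15] to a function with poles. Consider the two-sided sequences $(z_n,\theta_n)_{n\in\mathbb Z}$ which are limits of the given orbit shifted by times tending to $+\infty$. They form a non-empty compact shift-invariant set. Each of them satisfies $z_{n+1}=Tz_n$ for all $n$, and $\theta_{n+1}=\theta_n+g(z_n)$ whenever $z_n\notin P$.

Let $M$ be a minimal non-empty closed invariant subset. The coordinate $z_0$ takes every value in $G$ on $M$. For $\eta\in\mathbb R/2\mathbb Z$, let $M+\eta$ be obtained by adding $\eta$ to every $\theta_n$. This set is also minimal, so it either equals $M$ or is disjoint from it. Let $H$ be the group of those $\eta$ for which $M+\eta=M$.

Fix $\delta\in\mathbb R/2\mathbb Z$. Since $|g|\to\infty$ at $z_*$, there are points of $G\setminus P$ arbitrarily close to $z_*$ at which $g\equiv\delta\pmod2$. Take elements of $M$ whose coordinate $z_0$ is at these points, and pass to a limit. We obtain $w^\delta\in M$ with $z_0=z_*$ and $\theta_1-\theta_0=\delta$.

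The sequences $w^\delta$ and $w^0$ have the same $z_n$, and $z_n\notin P$ for $n\ne0$. Their $\theta$-coordinates therefore differ by a constant $\eta_-$ for $n\le0$ and by a constant $\eta_+$ for $n\ge1$, where $\eta_+-\eta_-=\delta$.

Shift both sequences by times tending to $+\infty$ and pass to a subsequence. This gives two elements of $M$ which differ by the constant $\eta_+$, so $\eta_+\in H$. Shifting towards $-\infty$ gives $\eta_-\in H$. Hence $\delta\in H$.

Thus $H$ is the whole circle, and $(z_0,\theta_0)$ takes every value in $G\times\mathbb R/2\mathbb Z$ on $M$. Each such value is a limit point of the given orbit, as claimed.

**From orbits to minimal models**

Fix $\lambda,\mu\in(0,1)$. Call $(X,Y,\theta)\in\mathcal C(\mathbb R)\times\mathbb R/2\mathbb Z$ *attainable* if there is a sequence of admissible quadruples with $|q|\to\infty$ and

$$\frac uv\to X,\quad \frac xy\to Y,\quad \theta(1)\to\theta,\quad \|\theta(m_-)\|\to\lambda,\quad \|\theta(m_+)\|\to\mu.\tag{18}$$

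The attainable points form a closed set, by a diagonal argument.

If $(X,Y,\theta)$ is attainable and $X,Y,X'$ are finite and non-zero, then its image under $\widehat T$ is attainable. To see this, exchange the two pairs in each quadruple of the sequence and then make a move, obtaining $(x,y,u',v')$. The roots of $f(\,\cdot\,,x/y)$ converge to $X$ and $X'$. So we can choose the moves with $u'/v'\to X'$ and $|u'|,|v'|\to\infty$.

By (14), the change in $\theta(1)$ tends to $g(X,Y)$. By (15), the change in $\|\theta(m_\pm)\|$ is at most $1/|yu'|+1/|yu|$. This tends to zero, because $|yu|=|q|\,|u/v|\to\infty$.

To start the process we use one of the two quadruples in Table 2. They are admissible, because

$$391-196-194=1,\qquad 46\cdot2443^2-140\cdot773\cdot2443-17\cdot773^2=1,$$

and $12215\cdot677-1546\cdot5349=1$. They need not be solutions themselves.

| | Case (I) | Case (II) |
|---|---|---|
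| $(u,v,x,y)$ | $(1,14,1,1)$ | $(2,5,773,2443)$ |
| $(p,q)$ | $(1,14)$ | $(1546,12215)$ |
| $m_-$ and odd $(r,s)$ | $-13$, $(1,27)$ | $1021$, $(1701,13439)$ |
| $m_+$ and odd $(r,s)$ | $15$, $(1,-1)$ | $8751$, $(155,1219)$ |
| $\lambda=\Vert\theta(m_-)-1/(vx)\Vert$ | $13/14$ | $9/10$ |
| $\mu=\Vert\theta(m_+)-1/(vx)\Vert$ | $13/14$ | $1/10$ |
| $D/2$ | $42729$ | $2841$ |

*Table 2: The two starting quadruples.*

Apply larger and larger moves to a starting quadruple. By (14) and (15), this produces an attainable point $(z,\theta)$ for the values of $\lambda,\mu$ in the table.

The coordinates of $z$, and of all its images under $T$, lie in $\mathbb Q(\sqrt D)\cup\{\infty\}$. In both cases $D/2$ is not a square, so this field does not contain $\sqrt2$. But a point of $\mathcal C$ with one coordinate equal to $0$ or $\infty$ has its other coordinate equal to $\pm\sqrt2$ or $\pm1/\sqrt2$. So the orbit of $z$ never meets such a point, and the whole forward orbit of $(z,\theta)$ is attainable. By density and closedness, *every point of $G\times\mathbb R/2\mathbb Z$ is attainable.*

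Now fix $\kappa_0\in(-5,-3)$, and define $t_0>1$ by $t_0+1/t_0=\kappa_0+13$. Choose real $X,Y$ with

$$XY=1/t_0,\qquad (X-Y)^2=2(\kappa_0+5)/t_0.$$

Then $f(X,Y)=2(XY)^2-16XY+2-(X-Y)^2=0$. Replacing $(X,Y)$ by $(-X,-Y)$ if necessary, we may assume that this point lies in $G$.

For any $\theta$ we therefore have a sequence satisfying (18), along which $q/p\to t_0$ and $m_\pm=O(|q|)$. Reversing the sign of $(u,v)$ where necessary makes $p,q>0$, without affecting (18).

For large $q$ there are then fields $\psi$ and $B$ with $n_\psi=|m_-|$ and $n_B=|m_+|$. By (9) and (10) they satisfy (3) and (4), provided that $\phi$ is the field with $n=1$. In that case (11) gives $\kappa\to t_0+1/t_0-13=\kappa_0$. So $\Delta_\psi<-1$ eventually, and since $\Delta_\chi\ge\Delta_\phi$, both Hopf conditions hold.

It only remains to choose $\theta$ so that the OPEs are as required.

**Case (I): solutions which are exact for all $\sigma$**

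Here $\lambda=\mu=13/14$. For both $\psi\times\psi$ and $\psi\times B$, the interval (13) is $(0,1/7)$. Take $\theta=1/14$. The field with $n=1$ then occurs in both products for large $q$. Hence $\chi=\phi$, and all of (2)–(5) hold.

**Case (II): solutions which are exact only for finite $\sigma$**

Here $\lambda=9/10$ and $\mu=1/10$. The interval (13) is $(0,1/5)$ for $\psi\times\psi$ and $(4/5,1)$ for $\psi\times B$. Take $\theta=0.18$, so that

$$\|\theta(1)\|\to0.18,\qquad\|\theta(3)\|\to0.54,\qquad\|\theta(5)\|\to0.90.$$

For large $q$ the field with $n=1$ occurs in $\psi\times\psi$, so (2), (3) and (4) hold. The product $\psi\times B$ contains only odd $n$. It omits $n=1$ and $n=3$, and contains $n=5$. Hence $n_\chi=5$, and

$$\Delta_B+\Delta_\chi+2=\Delta_\chi-\Delta_\phi=\frac{25-1}{4pq}=\frac6{pq}.$$

In both cases the endpoints $\kappa_0=-5$ and $\kappa_0=-3$ follow by a diagonal argument. This completes the proof of (b).

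## 4 Conclusion

Coceal and Thomas [7] described two possible fates for an exact finite conductivity solution as $\sigma\to\infty$. Both occur infinitely often, and both occur near every limiting spectrum. In Case (I), as in the $(1291,11634)$ model, a single field is minimal in both $\psi\times\psi$ and $\psi\times B$, and the solution stays exact. In Case (II) it becomes an approximate solution, with an error $6/(pq)$ that tends to zero along the family.

The Case (I) models solve the finite conductivity problem, the ideal problem with constant enstrophy flux, and Polyakov's problem at once. Together with (c), this shows that the set of limiting kinetic exponents is exactly $[-5,-3]$ for all three. The magnetic constraints make solutions hard to find in small models, but they exclude no limiting kinetic spectrum. At finite $\sigma$ they do fix the magnetic exponent to be $\kappa+2$. At the upper end of the interval, the pair of spectra approaches Kraichnan's $k^{-3}$ and the $k^{-1}$ of a passive scalar.

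These results concern the algebraic conditions (2)–(5). They do not establish the underlying hypotheses of conformal invariance and constant $W$-flux, and the physical objections raised in [4] are unaffected. We have not shown that $(1291,11634)$ is the smallest exact solution, nor that every finite conductivity solution is close to an ideal one. The constant energy and Saffman variants considered in [7] have not been treated here.
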